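\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\med}{\operatorname{med}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Definably compact abelian groups]{A short proof of the structure theorem for definably compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an $n$-dimensional abelian group, definable in some o-minimal structure, which is definably compact and definably connected. Edmundo, Mamino, Prelli, Ramakrishnan and Terzo showed that $G$ has the fundamental group, the torsion and the rational cohomology of an $n$-torus, and so completed the proof of Pillay's conjecture. We give a short proof of their theorem, which also yields the integral cohomology ring. It needs no duality, orientation or degree theory, and no structure theorem for Hopf algebras.
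\end{abstract}

\maketitle

\section{Introduction}

Throughout, ${\mathbb M}=(M,<,\ldots)$ is an o-minimal structure, not assumed to expand a group, and definable means definable in ${\mathbb M}$ with parameters. Our reference for o-minimality is \cite{vdd}.

Pillay showed that a definable group is a definable manifold \cite{p1}. He later conjectured that a definably compact group $G$ in a saturated structure has a canonical quotient $G/G^{00}$ which is a compact Lie group of the same dimension \cite{p2}. Hrushovski, Peterzil and Pillay \cite{hpp} proved this in expansions of real closed fields. The equality of the dimensions rests on the number of torsion points of $G$ when $G$ is abelian, which had been found by Edmundo and Otero \cite{eo}; see \cite{pst} for an approach by differential topology. The remaining expansions of ordered groups were treated in \cite{es} and \cite{pe}. The general case is the main theorem of Edmundo, Mamino, Prelli, Ramakrishnan and Terzo \cite[Theorem 1.1]{emprt}. We give a new proof of it, with integer coefficients added in (c).

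\begin{thm}[Structure Theorem]\label{main}
Suppose that the definable abelian group $G$ is definably compact and definably connected, and let $n=\dim G$. Then:
\begin{enumerate}
\item[(a)] the intrinsic o-minimal fundamental group $\pi_1^{\bJ}(G)$ is free abelian of rank $n$;
\item[(b)] $G[k]=\{x\in G:kx=0\}$ is isomorphic to $(\ZZ/k\ZZ)^n$ for every $k>0$;
\item[(c)] for $A=\ZZ$ and for $A=\QQ$, the o-minimal cohomology ring $H^*(G;A)$ is an exterior algebra over $A$ on $n$ classes of degree one.
\end{enumerate}
\end{thm}

Pillay's conjecture in arbitrary o-minimal structures follows from (b) together with \cite{hpp} and \cite{et}, as explained in \cite{emprt}. We have nothing to add to that deduction.

The proof in \cite{emprt} compares $|G[k]|$ with the degree of the map $[k]:G\to G$, $x\mapsto kx$, and computes this degree from the Hopf--Leray theorem. It takes the K\"unneth formula and Alexander duality from the six operations on o-minimal sheaves \cite{ep2}. This in turn requires results on definable normality, on cohomology with definably compact supports and on invariance under elementary extensions \cite{ep1}. One must also orient $G$, develop degree theory, and have universal covers and a Hurewicz theorem at hand.

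Of all this we keep only the K\"unneth formula, and we obtain it from a Mayer--Vietoris induction. The proof has three steps.
\begin{itemize}
\item[(i)] By lifting paths along $[k]$ we find an integer $s$ with $\pi_1^{\bJ}(G)\simeq\ZZ^s$ and $G[k]\simeq(\ZZ/k\ZZ)^s$ for all $k$.
\item[(ii)] For a prime $p$, the map $[p]^*$ is nilpotent on $H^q(G;\FF_p)$ when $q>0$. The coverings $[p^j]:G\to G$ therefore give
$$H^*(G;\FF_p)\simeq\varinjlim_j H^*(G[p^j];\FF_p),$$
and the right side is an exterior algebra on $s$ classes of degree one.
\item[(iii)] The highest degree in which $H^*(G;\FF_2)$ is nonzero is $n$. Hence $s=n$.
\end{itemize}
Step (ii) replaces the comparison of degrees. Since it works for $p=2$, step (iii) needs no orientation.

Besides basic o-minimality and textbook cohomology of sheaves and of finite groups, we use three results, stated in Subsection \ref{sub groups}: Pillay's group topology, the description of definably compact subsets of $M^n$, and the embedding of $G$ in a product $\bJ$ of group-intervals \cite{epr}. The last is already needed to state (a), and the only property of group-intervals that we use is definable choice.

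Several ideas come from earlier work. Step (i) is the argument of \cite[Section 2]{eo}. Lemma \ref{tubes} refines the covering by open cells in \cite[Theorem 2.2]{emprt}, and homotopies built from $\max$ and $\min$ appear in \cite[Subsection 3.3]{emprt}. Fundamental groups under definable choice alone are studied in \cite{dem}. Versions of homotopy invariance, of the acyclicity of cells and of finite generation are in \cite{ejp}, \cite{bf} and \cite{ep1}. The slicing in Lemma \ref{cylinder} is like that in \cite[Section 2]{bmo}, and the cover in Lemma \ref{sphere} is like that in \cite[Lemma 7.1]{bf}. The Mayer--Vietoris arguments are modelled on \cite[\S5]{bt} and \cite[Lemma 3.27]{ha}. Passing to the limit along $[p]$ is a familiar device for abelian varieties. Its closest o-minimal relatives, both over real closed fields, are the use of $[k]$ by Berarducci, Mamino and Otero to kill the higher homotopy groups of $G$ \cite{bmo}, and Berarducci's theorem that $G^{00}$ is acyclic \cite{be}. Over such fields the integral form of (c) follows from \cite{bmo}, which relies on \cite{eo} for the equality $s=n$. Whatever we need from the sources in this paragraph is proved below.

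\section{Preliminaries}

In this section we fix the setting and construct the open covers on which everything else depends.

\subsection{Intervals with definable choice}

An interval $J\subseteq M$ has \emph{definable choice} if for every definable family $(S_t)_{t\in T}$ of nonempty subsets of $J$ there is a definable map $\sigma:T\to J$ with $\sigma(t)\in S_t$. Choosing one coordinate at a time gives the same property for finite products of such intervals. We fix open intervals $J_1,\ldots,J_m$ with definable choice and put $\bJ=\prod_iJ_i$.

\begin{defn}
A \emph{segment} is an interval $[a,b]$, with $a<b$, contained in some $J_i$. A \emph{box} is a product of interiors of segments. A \emph{$\bJ$-manifold} of dimension $n$ is a Hausdorff definable manifold with finitely many charts, whose images are open definable subsets of boxes in $M^n$.
\end{defn}

Products and open definable subsets of $\bJ$-manifolds are $\bJ$-manifolds. We use cell decomposition freely, along with two of its companions \cite[Chapters 3 and 4]{vdd}. First, after a permutation of coordinates, a cell of dimension $d$ is the graph of a continuous definable map on an open cell in $M^d$. Second, if $E\subseteq K$ are nonempty and definable, then $E$ differs from its interior in $K$ by a set of dimension less than $\dim K$.

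\begin{lem}\label{interval}
Let $I=[a,b]\subseteq M$ with $a<b$.
\begin{enumerate}
\item Given a finite cover of $I$ by relatively open definable sets, there are $a=t_0<\dots<t_r=b$ such that each $[t_{i-1},t_i]$ lies in a member of the cover. In a definable family of covers, $r$ can be bounded uniformly.
\item For definable $X\subseteq M^d$, the projection $X\times I\to X$ takes closed definable sets to closed sets.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take $a$, $b$ and the boundary points of the members, and add one point between any two consecutive ones. The bound follows from uniform finiteness.

(2) Let $Z$ be closed, definable and disjoint from $\{x\}\times I$. Consider the definable set of those $t\in I$ such that $Z$ misses $N\times[a,t]$ for some neighbourhood $N$ of $x$. It contains $a$; let $c$ be its supremum. Since $(x,c)$ has a product neighbourhood missing $Z$, the set contains $c$, and $c=b$.
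\end{proof}

\subsection{O-minimal cohomology}

Let $X$ be a definable set or a definable manifold. Its \emph{spectrum} $\tilde X$ is the set of ultrafilters of definable subsets of $X$, with the topology generated by the sets $\tilde U$ for $U\subseteq X$ open and definable. It is quasi-compact and functorial for continuous definable maps. A closed definable $Z\subseteq X$ gives a closed subspace $\tilde Z$.

For an abelian group $A$, the \emph{o-minimal cohomology} $H^*(X;A)$ is the cohomology of the constant sheaf $A$ on $\tilde X$, and $H^*_Z(X;A)$ is its cohomology with supports in $\tilde Z$ \cite{ejp}. Thus $H^0(X;A)$ consists of the maps $X\to A$ which are constant on definably connected components. We often omit $A$. We call $X$ \emph{acyclic} if it has the cohomology of a point for every $A$.

The following tools hold on all topological spaces, and so on spectra (see \cite{br}, \cite{gr}): cup products, excision and the long exact sequences for supports, the Mayer--Vietoris sequences for two open sets, two closed sets or two supports, Leray's theorem on acyclic open covers, and the Leray spectral sequence of a map. The same is true of the Cartan--Leray spectral sequence \cite[5.2]{gr}:

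\begin{fact}\label{CL}
Let $Y\to X$ be a principal covering of topological spaces with finite group $\Gamma$, with $Y$ connected, and let $F$ be a field. There is a first quadrant spectral sequence
$$E_2^{a,b}=H^a(\Gamma;H^b(Y;F))\Longrightarrow H^{a+b}(X;F)$$
in sheaf cohomology, natural in the pair $(Y,\Gamma)$. Its edge map $H^*(\Gamma;F)\to H^*(X;F)$ is a ring homomorphism.
\end{fact}

\subsection{Covers by simple open sets}

Here we introduce a variant of cells which carries its own contraction.

\begin{defn}
\emph{Simple sets} are defined inductively. The point $M^0$ is simple. If $B$ is simple and $I$ is a segment, then a definable set $C\subseteq B\times I$ is simple provided that its fibres over $B$ are convex and that it contains the graph of a continuous definable map $h:B\to I$. An open definable subset of a $\bJ$-manifold is called simple if it is definably homeomorphic to a simple set.
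\end{defn}

Segments are simple, and so are products of simple sets. For maps $f,g:B\to M^c$ we write
$$[f,g]_B=\{(x,y)\in B\times M^c: f(x)\le y\le g(x)\},$$
and $(f,g)_B$ for the set given by strict inequalities. Inequalities between tuples are meant in every coordinate.

\begin{defn}
Let $B$ be simple and open in $M^d$, and let $f<h<g$ be continuous definable maps from $B$ to a product of $c\geq 0$ segments. We call $[f,g]_B$ a \emph{tube}, and the graph of $h$ its \emph{core}. A tube in a $\bJ$-manifold is a subset of a chart which becomes a tube after a permutation of coordinates.
\end{defn}

Both a tube $[f,g]_B$ and its interior $(f,g)_B$ are simple, as one sees by adding the last $c$ coordinates one at a time.

\begin{lem}\label{tubes}
Let $K$ be a definable subset of a $\bJ$-manifold, of dimension $d\ge0$. Then there are finitely many disjoint, relatively open subsets $D_i$ of $K$, each the $d$-dimensional core of a tube, such that $\dim(K\setminus\bigcup_iD_i)<d$.
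\end{lem}

\begin{proof}
We first show, by induction on $d$, that a definable subset $S$ of a box in $M^d$ is a finite disjoint union of open simple sets and a set of dimension less than $d$. The case $d=0$ is trivial. For $d>0$ we may assume that $S$ is an open cell $(f,g)_{S'}$. Choose a definable $h$ on $S'$ with $f<h<g$, and decompose $S'$ into cells on which $h$ is continuous. The induction hypothesis, applied to these cells, gives open simple sets $B$, and the sets $(f,g)_B$ are as required.

Now partition $K$ into finitely many sets, each a cell in some chart. Discard those of dimension less than $d$ and replace the others by their interiors in $K$. This removes a set of dimension less than $d$. After a permutation of coordinates, each remaining piece is the graph of a continuous definable map $h$ on an open set $S\subseteq M^d$. Choose definable maps $f<h<g$ on $S$ such that $[f,g]_S$ lies in the image of the chart. Decompose $S$ into cells on which $f$ and $g$ are continuous, and apply the first paragraph to them. The graphs of $h$ over the resulting open simple sets are the $D_i$.
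\end{proof}

\begin{cor}\label{cover}
Every $\bJ$-manifold is a finite union of simple open sets.
\end{cor}

\begin{proof}
By Lemma \ref{tubes} and induction on dimension, every definable subset is covered by the interiors of finitely many tubes.
\end{proof}

\section{Topology of $\bJ$-manifolds}

In this section we show that simple sets are acyclic and simply connected, and draw the consequences for $\bJ$-manifolds. All homotopies are built from $\med(x,y,z)$, the middle one of three elements of a linear order.

\subsection{Simple sets are acyclic}

Here we follow the usual proof that a real interval is acyclic, keeping track of a parameter.

\begin{lem}\label{cylinder}
If $X\subseteq M^d$ is definable and $I=[a,b]$ is a segment, then the projection $\pi:X\times I\to X$ induces an isomorphism in cohomology.
\end{lem}

\begin{proof}
Since $I$ is definably connected, $\tilde\pi_*A=A$. By the Leray spectral sequence it is enough to show that $R^q\tilde\pi_*A=0$ for $q>0$. The stalk of this sheaf at $\xi\in\tilde X$ is $\varinjlim H^q(V\times I)$, where $V$ runs over the open definable subsets of $X$ belonging to $\xi$. So let $\alpha\in H^q(V\times I)$. We must make $\alpha$ vanish by shrinking $V$.

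A class of positive degree is locally zero. By quasi-compactness, $\alpha$ vanishes on the members of a finite open definable cover of $V\times I$. By Lemma \ref{interval}(1), definable choice and cell decomposition, there are a cell $D\subseteq V$ belonging to $\xi$, continuous definable functions $a=f_0<\dots<f_r=b$ on $D$, and members $U_1,\ldots,U_r$ of the cover, such that
\begin{equation}\label{bands}
\{x\}\times[f_{i-1}(x),f_i(x)]\subseteq U_i\qquad(1\le i\le r)
\end{equation}
for all $x\in D$. Being a graph over an open cell, $D$ is a definable retract of an open definable subset of $V$. Extend the $f_i$ to this subset by means of the retraction. By Lemma \ref{interval}(2), the points $x$ which satisfy \eqref{bands} form an open definable set. It contains $D$, so we may replace $V$ by it.

Now $V\times I$ is the union of the closed bands $S_i=[f_{i-1},f_i]_V$, and $\alpha$ vanishes on each of them. Put $T_i=S_1\cup\dots\cup S_i$. Then $T_i\cap S_{i+1}$ is the graph of $f_i$, a retract of $S_{i+1}$, so $H^{q-1}(S_{i+1})\to H^{q-1}(T_i\cap S_{i+1})$ is onto. By Mayer--Vietoris, the map $H^q(T_{i+1})\to H^q(T_i)\oplus H^q(S_{i+1})$ is injective. By induction $\alpha$ vanishes on $T_r=V\times I$.
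\end{proof}

\begin{prop}\label{acyclic}
Simple sets are acyclic.
\end{prop}

\begin{proof}
Let $C\subseteq B\times I$ and $h$ be as in the definition, with $B$ acyclic by induction. By convexity of the fibres,
$$\Phi((x,y),t)=(x,\med(y,h(x),t))$$
defines a continuous map $C\times I\to C$. The projection $C\times I\to C$ has the two sections $t=y$ and $t=h(x)$, and by Lemma \ref{cylinder} they induce the same map in cohomology. Their composites with $\Phi$ are the identity of $C$ and the map $(x,y)\mapsto(x,h(x))$, which factors through $B$. Hence the projection $C\to B$ induces an isomorphism in cohomology.
\end{proof}

\subsection{Finiteness and the K\"unneth formula}

An intersection of simple open sets need not be simple. It is, however, a $\bJ$-manifold, and this is enough if we argue by induction on the degree as well.

\begin{prop}\label{kunneth}
Let $X$ and $Y$ be $\bJ$-manifolds and let $F$ be a field.
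\begin{enumerate}
\item Each group $H^q(X;\ZZ)$ is finitely generated.
\item The natural map $H^*(X;\ZZ)\otimes\QQ\to H^*(X;\QQ)$ is an isomorphism.
\item The cross product $H^*(X;F)\otimes_F H^*(Y;F)\to H^*(X\times Y;F)$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the degree $q$, for all $X$ at once, starting from the trivial case $q<0$. For fixed $q$ we use induction on the number of simple open sets needed to cover $X$ (Corollary \ref{cover}). Write $X=U\cup C$, where $C$ is simple and $U$ needs fewer sets, and consider the Mayer--Vietoris sequence
\begin{multline*}
H^{q-1}(U)\oplus H^{q-1}(C)\to H^{q-1}(U\cap C)\to H^q(X)\\
\to H^q(U)\oplus H^q(C)\to H^q(U\cap C).
\end{multline*}
Its three middle terms and Proposition \ref{acyclic} give (1).

In (2), and in (3) with $Y$ fixed, both sides have such a sequence in the variable $X$, and the map $\theta$ between them respects these sequences. We claim that if $\theta$ is an isomorphism for simple $X$, then it is one for all $X$. Indeed, suppose that it is always bijective in degree $q-1$. The four lemma, applied to the first four terms, shows inductively that $\theta$ is injective in degree $q$ for all $X$. In particular it is injective for $U\cap C$. The four lemma, applied to the last four terms, now shows inductively that $\theta$ is surjective in degree $q$.

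The claim and Proposition \ref{acyclic} give (2). Since products of simple sets are simple, they also give (3) when $Y$ is simple. By symmetry (3) holds when $X$ is simple and $Y$ is arbitrary, and one more application of the claim finishes the proof.
\end{proof}

\subsection{The $\bJ$-fundamental group}\label{sub pi}

Here we recall the definition from \cite[Subsections 2.2 and 3.3]{emprt} and prove that the group is finitely generated.

A \emph{directed interval} is a finite string of segments, each with its own order or the opposite one, glued end to end. It is a definable linear order, and we give it the order topology. A \emph{path} in $X$ is a continuous definable map from a directed interval to $X$. The concatenation $\gamma\cdot\delta$ is defined on the concatenated string.

For paths with the same domain $I$, write $\gamma\sim\delta$ if some continuous definable map $I\times I'\to X$, with $I'$ a directed interval, deforms $\gamma$ into $\delta$ with fixed end points. Reversing and concatenating the intervals $I'$ shows that $\sim$ is an equivalence relation. For arbitrary domains, write $\gamma\approx\delta$ if $c\cdot\gamma\sim\delta\cdot c'$ for some constant paths $c$ and $c'$. \emph{Homotopy} is the equivalence relation generated by $\approx$. (It is shown in \cite{emprt} that $\approx$ is already an equivalence relation, but we do not need this.)

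\begin{lem}\label{median}
Let $\sigma,\tau:I_0\to I$ be paths in a directed interval $I$ with the same end points. Then $\sigma\sim\tau$, by a deformation whose values at each $u\in I_0$ lie between $\sigma(u)$ and $\tau(u)$.
\end{lem}

\begin{proof}
Let $\mu=\max(\sigma,\tau)$. The map $(u,t)\mapsto\med(\sigma(u),\mu(u),t)$ on $I_0\times I$ deforms $\sigma$ into $\mu$. In the same way $\tau\sim\mu$.
\end{proof}

Any two paths acquire a common domain if we put a suitable constant path before the first and another after the second. So, for a path $\rho:I\to X$, the lemma gives $\rho\circ\sigma\approx\rho\circ\tau$ whenever $\sigma$ and $\tau$ are paths in $I$ with the same end points. In particular, subdividing the domain and inserting constant pieces do not change a homotopy class, and a path followed by its reverse is homotopic to a constant. Also, $\gamma\sim\delta$ implies $c\cdot\gamma\sim c\cdot\delta\sim\delta\cdot c'$ for constant paths $c,c'$ on the domain of $\delta$.

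Homotopy is therefore generated by two \emph{moves}: the relation $\sim$, and adding or deleting a constant path at either end. The homotopy classes form a groupoid under concatenation, and $\pi_1^{\bJ}(X,x)$ is the group of classes of loops at $x$.

\begin{lem}\label{simply}
Any two points of a simple set are joined by a path, which is unique up to homotopy.
\end{lem}

\begin{proof}
Let $C\subseteq B\times I$ and $h$ be as in the definition. The graph of $h$ is a copy of $B$, so by induction the lemma holds for it. Every other point of $C$ is joined to the graph by a vertical segment. It remains to contract a loop $(\beta,\sigma)$ based at a point of the graph. By Lemma \ref{median} and convexity of the fibres, $(\beta,\sigma)\sim(\beta,h\circ\beta)$ in $C$, and the latter loop lies in the graph.
\end{proof}

\begin{prop}\label{fg}
If $X$ is a definably connected $\bJ$-manifold, then any two of its points are joined by a path, and $\pi_1^{\bJ}(X,x)$ is finitely generated.
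\end{prop}

\begin{proof}
Cover $X$ by finitely many simple open sets $C_i$. By Lemma \ref{simply} each path component is a union of some of them, so there is only one.

Cover each $C_i\cap C_j$ by finitely many simple open subsets, and take a finite set $S\ni x$ meeting all of these. By Lemma \ref{interval}(1), a loop at $x$ can be cut into pieces, each lying in some $C_i$. The point between a piece in $C_i$ and a piece in $C_j$ can be joined to $S$ within $C_i\cap C_j$. So the loop is homotopic to a product of paths, each lying in some $C_i$ and having its end points in $S$. By Lemma \ref{simply} such paths fall into finitely many classes. Joining $x$ to each point of $S$ by a fixed path turns these classes into generators of $\pi_1^{\bJ}(X,x)$.
\end{proof}

\section{Cohomology in top degree}

In this section we show how cohomology detects dimension. Coefficients are in $\FF_2$, and $X$ is a nonempty $\bJ$-manifold of dimension $n$.

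\subsection{Cohomology with supports}

We begin inside a tube.

\begin{lem}\label{sphere}
Let $T=[f,g]_B\subseteq B\times M^c$ be a tube, and let $Q=[u,v]_B$ for continuous definable maps with $f<u\le v<g$. Then $H^q_Q(T)$ is $\FF_2$ for $q=c$ and zero otherwise. If $Q'\subseteq Q$ is another set of this form, then $H^c_{Q'}(T)\to H^c_Q(T)$ is an isomorphism.
\end{lem}

\begin{proof}
The tube $T$ is acyclic, which settles the case $c=0$. For $c>0$, cover $T\setminus Q$ by the $2c$ relatively open sets $\{y_j<u_j(x)\}$ and $\{y_j>v_j(x)\}$. An intersection of some of these is empty exactly when it involves both sets for some $j$. Otherwise it is simple, with $f_j$ or $g_j$ as the section in the $j$-th coordinate, and hence acyclic. The nerve of the cover is thus the boundary of the $c$-dimensional cross-polytope, a $(c-1)$-sphere, whatever $Q$ is. By Leray's theorem $T\setminus Q$ has the cohomology of this sphere, and the restriction $H^*(T\setminus Q')\to H^*(T\setminus Q)$ is an isomorphism. The long exact sequence for supports gives both statements.
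\end{proof}

Each $x\in X$ is the core of a tube, so $H^n_{\{x\}}(X)=\FF_2$ by excision. If $K$ is a closed definable set containing $x$, we write $e_x\in H^n_K(X)$ for the image of the nonzero element.

\begin{prop}\label{points}
Let $K\subseteq X$ be closed and definable. Then $H^q_K(X)=0$ for $q>n$, and $H^n_K(X)$ is spanned by the classes $e_x$ with $x\in K$.
\end{prop}

\begin{proof}
We use induction on $d=\dim K$, the empty set being trivial. Take cores $D_i$ of tubes $T_i$ as in Lemma \ref{tubes}. The set $K'=K\setminus\bigcup_iD_i$ is closed and of smaller dimension, and the $D_i$ are disjoint closed subsets of $X\setminus K'$. In the exact sequence
$$H^q_{K'}(X)\to H^q_K(X)\to H^q_{K\setminus K'}(X\setminus K')$$
the last term is $\bigoplus_iH^q_{D_i}(T_i)$, by excision. By Lemma \ref{sphere} it vanishes unless $q=n-d$. If $d=0$, then $K'$ is empty, the $D_i$ are the points of $K$, and we are done. If $d>0$, then the first map is onto for all $q\ge n$, and the induction hypothesis applies.
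\end{proof}

\subsection{The fundamental class modulo two}

By a \emph{patch} we mean a closed definable set $K\subseteq X$ which lies in the domain of a chart $\phi$ and for which $\phi(K)$ is closed in $M^n$.

\begin{thm}\label{top}
If $X$ is a finite union of patches, then $H^n(X;\FF_2)\neq0$, and $H^q(X;\FF_2)=0$ for $q>n$.
\end{thm}

\begin{proof}
The vanishing is Proposition \ref{points} with $K=X$. Call a linear form on $H^n_K(X)$ a \emph{trace} for $K$ if it takes the value $1$ on $e_x$ for every $x\in K$. It suffices to find a trace for $X$.

Let $K$ be a patch, with chart $\phi$. Let $Q$ be the closure of a box containing the image of $\phi$, and let $T$ be a product of segments containing $Q$ in its interior. Then $T$ is a tube over a point. By excision and Lemma \ref{sphere}, the map
$$H^n_K(X)\simeq H^n_{\phi(K)}(T)\to H^n_Q(T)=\FF_2$$
is a trace for $K$.

Next suppose that $K$ and $L$ have traces. By Proposition \ref{points} these agree on $H^n_{K\cap L}(X)$, and $H^{n+1}_{K\cap L}(X)=0$. The exact sequence
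$$H^n_{K\cap L}(X)\to H^n_K(X)\oplus H^n_L(X)\to H^n_{K\cup L}(X)\to0$$
shows that their sum descends to a trace for $K\cup L$. Hence every finite union of patches has a trace.
\end{proof}

\section{Application to definably compact abelian groups}

In this section we prove Theorem \ref{main}. Let $G$ be as in its statement. We assume that $n>0$, since otherwise $G$ is trivial.

\subsection{Charts and coverings}\label{sub groups}

Here we check that the previous sections apply to $G$. We need the following three results.

\begin{fact}[{\cite[Theorem 3 and Section 4]{epr}}]\label{epr}
Every definable group admits a definable injection into a product $\bJ=\prod_{i=1}^mJ_i$ of definable group-intervals. Each $J_i$ is an open interval with definable choice.
\end{fact}

We fix any such injection and regard $G$ as a subset of $\bJ$. The \emph{intrinsic o-minimal fundamental group} of \cite{emprt} is $\pi_1^{\bJ}(G)=\pi_1^{\bJ}(G,0)$. A definable subset of $G$ is \emph{large} if its complement has dimension less than $n$.

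\begin{fact}[{\cite[Lemma 2.4 and Proposition 2.5]{p1}}]\label{pillay}
Finitely many translates of any large definable subset cover $G$. The group $G$ has a unique topology which makes it both a topological group and a definable manifold with finitely many charts. This topology is Hausdorff, and on some large open definable subset it agrees with the topology induced from $M^m$.
\end{fact}

We always give $G$ this topology. Definable compactness means that every definable curve has limits at both ends.

\begin{fact}[{\cite[Theorem 2.1]{ps}}]\label{ps}
A definable subset of $M^n$ is definably compact if and only if it is closed and bounded.
\end{fact}

The next lemma is the only place where we use that $G$ is definably compact.

\begin{lem}\label{charts}
The group $G$ is a $\bJ$-manifold and a finite union of patches.
\end{lem}

\begin{proof}
Decompose the large open set of Fact \ref{pillay} into cells. The relative interiors of the $n$-dimensional cells have large union, and each projects homeomorphically onto an open subset of a product of $n$ of the $J_i$. Finitely many translates of them therefore form an atlas $(U_l,\phi_l)$.

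Let $V_t$ run over the small open coordinate boxes around $0$ in one chart, where $t$ is the tuple of $2n$ end points. Put
$$K_l(t)=\{x\in G:x+V_t\subseteq U_l\},\qquad F_t=G\setminus\bigcup_l\operatorname{int}K_l(t).$$
The set $K_l(t)\subseteq U_l$ is closed, since its complement is $(G\setminus U_l)-V_t$. The closed sets $F_t$ decrease as $V_t$ shrinks, and by continuity of addition their intersection is empty.

A decreasing definable family of nonempty closed subsets of $G$, indexed by an interval, has nonempty intersection: choose a point in each member definably, and take the limit of the resulting curve. If all the $F_t$ were nonempty, we could apply this to the $2n$ parameters in turn and find a point in all of them. So $F_t=\emptyset$ for some $t$, and the corresponding sets $K_l=K_l(t)$ cover $G$.

Each $\phi_l(K_l)$ is definably compact, hence closed and bounded in $M^n$. By Lemma \ref{interval}(2) its projections to the coordinate axes are closed and bounded in $M$. They lie in the open intervals $J_i$, so $\phi_l(K_l)$ lies in a box. Replace $U_l$ by the preimage of this box under $\phi_l$.
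\end{proof}

The following is well known (see \cite[Section 2]{eo}). The argument for finiteness goes back to Strzebonski \cite{st}.

\begin{lem}\label{covering}
For $k>0$ the group $G[k]$ is finite, and $G$ has a finite cover by open definable sets over which $[k]$ has continuous definable sections. Consequently $[k]$ induces a principal covering $\tilde G\to\tilde G$ with group $G[k]$.
\end{lem}

\begin{proof}
Let $E$ be the o-minimal Euler characteristic \cite[Chapter 4]{vdd}. If a finite group acts freely and definably on a definable set $S$, then its order divides $E(S)$, because the lexicographically least points of the orbits form a definable transversal. If $G[k]$ is infinite, then so is $H=G[p]$ for some prime $p$. As $H$ has subgroups of every order $p^j$, we get $E(H)=0$. For a prime $\ell\ne p$, the cyclic shift acts freely on the set of nonzero tuples in $H^\ell$ with sum zero. This set has Euler characteristic $E(H)^{\ell-1}-1=-1$, a contradiction.

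The subgroup $kG$ thus has dimension $n$. So it is open and closed, and equals $G$. Choose a definable section $\sigma$ of $[k]$. It is continuous on a large open definable set $W$. Finitely many translates $W+ka$ cover $G$, and $x\mapsto\sigma(x-ka)+a$ is a continuous section over $W+ka$. Finally, $(x,z)\mapsto\sigma(x)+z$ is a definable homeomorphism $W\times G[k]\to[k]^{-1}(W)$, with inverse $y\mapsto(ky,y-\sigma(ky))$, and likewise over the translates. These trivializations pass to the spectra.
\end{proof}

\subsection{The fundamental group and the torsion subgroups}

Here we prove (a) and (b), except for the value of the rank.

\begin{lem}\label{lift}
Let $Y$ be a directed interval or a product of two. Every continuous definable map $Y\to G$ has a continuous definable lift along $[k]$, unique up to adding an element of $G[k]$.
\end{lem}

\begin{proof}
On a definably connected set two lifts differ by a constant, since $G[k]$ is finite. For existence, suppose first that $Y$ is a segment or a product of two segments. By Lemma \ref{covering} there are lifts on the members of a finite open definable cover of $Y$. Their differences form a \v Cech $1$-cocycle with values in the constant sheaf $G[k]$. The first \v Cech group of any open cover injects into $H^1(Y;G[k])$, which is zero by Proposition \ref{acyclic}. So the local lifts can be corrected to agree.

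In general $Y$ is a row or a grid of such pieces. In lexicographic order, each piece after the first meets the union of the earlier ones in a nonempty definably connected set. We can therefore match up the lifts one piece at a time.
\end{proof}

\begin{prop}\label{rank}
There is $s\ge0$ such that $\pi_1^{\bJ}(G)\simeq\ZZ^s$ and $G[k]\simeq(\ZZ/k\ZZ)^s$ for all $k>0$.
\end{prop}

\begin{proof}
Write $\pi=\pi_1^{\bJ}(G)$. Any two classes are represented by loops $\gamma,\delta$ with a common domain. Let $c$ be the zero loop on that domain. Lemma \ref{median} gives $c\cdot\delta\sim\delta\cdot c$, so
$$\gamma\cdot\delta=(\gamma\cdot c)+(c\cdot\delta)\sim(\gamma\cdot c)+(\delta\cdot c)=(\gamma+\delta)\cdot c.$$
Hence $\pi$ is abelian and $[k]$ induces multiplication by $k$ on it.

By Lemma \ref{lift}, a loop at $0$ has a unique lift along $[k]$ starting at $0$, and both moves of Subsection \ref{sub pi} lift to moves. It follows that $[k]$ is injective on $\pi$, and that the end point of the lift defines a map $\pi\to G[k]$. This map is a homomorphism, because translates of lifts by $G[k]$ are lifts. It is onto, because $0$ is joined by a path to each point of $G[k]$. Its kernel consists of the classes of loops that lift to loops, which is $k\pi$.

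So $\pi$ is torsion free and $\pi/k\pi\simeq G[k]$. It is finitely generated by Proposition \ref{fg}.
\end{proof}

\subsection{Computing the cohomology ring}

Here we recover the cohomology of $G$ from its torsion. Let $s$ be as in Proposition \ref{rank}.

\begin{thm}\label{modp}
For every prime $p$, the ring $H^*(G;\FF_p)$ is an exterior algebra on $s$ classes of degree one.
\end{thm}

\begin{proof}
Let $R=H^*(G;\FF_p)$ and let $R_+$ be its part of positive degree, so that $R=\FF_p\oplus R_+$. Let $\mu:G\times G\to G$ be the addition. By the K\"unneth formula (Proposition \ref{kunneth}) and restriction to the two axes, every $x\in R_+$ satisfies
$$\mu^*x\in x\otimes1+1\otimes x+R_+\otimes R_+.$$
As $[k+1]=\mu\circ([k],\mathrm{id})$, induction gives $[k]^*x\equiv kx$ modulo $R_+^2$. So $[p]^*R_+\subseteq R_+^2$, and hence $[p^i]^*R_+\subseteq R_+^{2^i}$. In particular,
\begin{equation}\label{nil}
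[p^i]^*=0\ \text{ on }H^b(G;\FF_p)\qquad\text{for }0<b<2^i.
\end{equation}

Put $\Gamma_j=G[p^j]$. By Lemma \ref{covering} and Fact \ref{CL}, the covering $[p^j]:G\to G$ has a spectral sequence
$$H^a(\Gamma_j;H^b(G;\FF_p))\Longrightarrow H^{a+b}(G;\FF_p).$$
The map $[p]$ takes the $(j+1)$-st covering to the $j$-th, over the identity of the base, and is equivariant for the surjection $[p]:\Gamma_{j+1}\to\Gamma_j$. So these spectral sequences form a direct system. The transition maps are the identity on the abutment and are given by $[p]^*$ on the coefficients $H^b(G;\FF_p)$. Direct limits are exact, and by \eqref{nil} all rows with $b>0$ vanish in the limit. The edge maps therefore give a ring isomorphism
$$\varinjlim_jH^*(\Gamma_j;\FF_p)\simeq H^*(G;\FF_p).$$

It remains to compute the left side. Lifting bases successively identifies the system $(\Gamma_j)$ with the groups $(\ZZ/p^j\ZZ)^s$ and their reduction maps. For $j\ge2$ we have
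$$H^*(\ZZ/p^j\ZZ;\FF_p)=\textstyle\bigwedge[u]\otimes\FF_p[v],$$
where $u$, of degree one, is reduction modulo $p$, and $v$, of degree two, is the class of the extension $\ZZ/p^{j+1}\ZZ\to\ZZ/p^j\ZZ$. Inflation to $\ZZ/p^{j+1}\ZZ$ preserves $u$. It kills $v$, since an extension splits when pulled back along itself. For $s=1$ the limit is thus $\bigwedge[u]$. The general case follows from the K\"unneth formula for finite groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The highest degree in which $H^*(G;\FF_2)$ is nonzero is $s$ by Theorem \ref{modp}, and it is $n$ by Lemma \ref{charts} and Theorem \ref{top}. So $s=n$, and Proposition \ref{rank} gives (a) and (b).

For (c), write $H^q=H^q(G;\ZZ)$. These groups are finitely generated by Proposition \ref{kunneth}(1). For each prime $p$, the sequence of coefficients $0\to\ZZ\to\ZZ\to\FF_p\to0$ gives an exact sequence
$$0\to H^q/pH^q\to H^q(G;\FF_p)\to H^{q+1}[p]\to0,$$
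whose middle term has dimension $\binom nq$ by Theorem \ref{modp}. Taking $p$ large shows that $H^q$ has rank $\binom nq$. Counting dimensions for arbitrary $p$ then shows that all the $H^q$ are torsion free, and that $H^*\otimes\FF_p\simeq H^*(G;\FF_p)$ as rings.

By graded commutativity the square of a class in $H^1$ is killed by $2$, so it is zero. The cup product thus defines a ring homomorphism $\bigwedge H^1\to H^*$. In each degree this is a map of finitely generated free abelian groups, and by Theorem \ref{modp} it is bijective modulo every prime. Hence it is an isomorphism. This proves (c) over $\ZZ$, and Proposition \ref{kunneth}(2) gives it over $\QQ$.
\end{proof}

\end{document}
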